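# Pipeline flow with hydrogen blending: Chaos and synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a mixture of hydrogen and natural gas in a pipe with constant inlet pressure, constant mass outflow and a time-periodic inlet composition. The model is the quasilinear Euler system with friction and with a pressure that depends on the composition. We prove that in long pipes with a small relative pressure drop the flow can be chaotic: a compact invariant set of classical solutions has a full shift as a factor. This happens for smoothed on/off injection of hydrogen, and also for suitable variations of the composition of arbitrarily small amplitude. The result includes the friction-dominated model, in which chaos had been observed numerically. We also show that, under a priori bounds, an observer that measures the inflow and the outlet pressure synchronizes exponentially fast with such flows. The proofs use a multiplier estimate that is uniform in time and an exact reduction of a limiting delay equation to interval maps.

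## Introduction

When hydrogen from fluctuating sources is fed into a gas pipeline, the composition of the gas varies in time. For state estimation one needs to know whether the flow forgets its initial state, so that a simulation with the correct boundary data approaches the true state. We show that this can fail already for a single pipe.

We prescribe the pressure and a periodic composition at the inlet and the mass flux at the outlet. We find disjoint intervals such that the mass of gas in the pipe, sampled at equally spaced times, can visit them in any prescribed order. All these solutions have the same boundary data. They are classical for all times and the flow never reverses. In particular, the topological entropy is positive, and arbitrarily small initial errors can grow to a fixed size.

We treat two kinds of input. The first is on/off injection, where the molar masses of the two gases differ by a factor larger than $r_*\approx 3.148$. For methane and hydrogen this factor is about $8$. The second kind stays arbitrarily close to a constant composition.

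The mechanism is a delayed feedback. When light gas reaches the outlet, the prescribed mass flux requires a larger velocity in the whole pipe. This changes the size of the portion of light gas that is entering at that moment, and this portion reaches the outlet one transit time later.

Our starting point is the nodal observer of Gugat and Giesselmann [8]. In their model the hydrogen does not act back on the flow, so the feedback is absent. An observer with distributed measurements for a single gas is analyzed in [6]. Friction-dominated flow of a single gas obeys a comparison principle [11], and the high-friction limit is studied in [7]. For steady states of blended flow see [15]. For the damped non-isentropic Euler equations with dissipative boundary conditions, small periodic boundary data generate a stable periodic flow [13].

The closest work is that of Baker, Kazi and Zlotnik [2], continued in [3]. They discovered chaotic responses in simulations of the friction-dominated mixture model with a sinusoidal inlet concentration. We do not know of an earlier proof of chaos for pipeline models of blended gas.

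Several of our tools are classical. Feedback through convected density is known from two-phase flow in heated channels [5]. Chaos in scalar delay equations with step-like nonlinearities, obtained by a reduction to interval maps, goes back to work such as [1, 16]. The multipliers that we use are standard for wave equations [9].

What is new here is a proof of chaos for the partial differential equations of blended flow, with or without inertia. It rests on a global existence theorem for composition signals of arbitrary size, with bounds that are uniform in time and in the Mach number. Our inputs do not include the pure sinusoid of [2].

Sections 1 and 2 introduce the model, the pipeline system **(S)**, the observer **(R)** and a delay equation **(Del)**. Global existence is proved in Section 3. In Section 4 we compute return maps for **(Del)**. The main result is Theorem 5.2 in Section 5. Section 6 deals with the observer.

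## 1. The isothermal Euler equations for the mixture

Consider a pipe of length $L$, and let $\theta>0$ be its friction coefficient divided by its diameter. Let $\rho$ and $q$ be the density and the mass flux of the mixture, and let $\rho_h$ be the density of the hydrogen. The equations are

$$
\rho_t+q_x=0,\qquad q_t+\Big(p+\frac{q^2}{\rho}\Big)_x=-\frac{\theta}{2}\frac{q|q|}{\rho},\qquad (\rho_h)_t+\Big(\frac{q}{\rho}\rho_h\Big)_x=0. \tag{1.1}
$$

With the molar masses $M_h<M_g$ of hydrogen and natural gas, the molar density is

$$
m=\frac{\rho_h}{M_h}+\frac{\rho-\rho_h}{M_g}.
$$

We assume that $p=p(m)$ is smooth with $p'>0$. For ideal gases, as in [2], Dalton's law says that $p$ is proportional to $m$.

### 1.1. The system in dimensionless form

Let $u=q/\rho$ be the velocity, $j=mu$ the molar flux and $w=\rho/m$ the molar mass of the mixture. The variable $w$ is an affine function of the mole fraction of hydrogen, and we use it to describe the composition.

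We measure $m,w,u$ in units of reference values $m_*,w_*,u_*$, length in units of $L$ and time in units of $L/u_*$. For classical, that is $C^1$, solutions, (1.1) is equivalent to

$$
\begin{cases}
m_t+j_x=0,\\[2pt]
\varepsilon^2\big(j_t+(j^2/m)_x\big)+a(m,w)\,m_x=-\delta\, j|j|/m,\\[2pt]
w_t+u\,w_x=0.
\end{cases} \tag{1.2}
$$

Here

$$
a(m,w)=\frac{p'(m_*m)}{p'(m_*)\,w},\qquad \varepsilon^2=\frac{w_*u_*^2}{p'(m_*)},\qquad \delta=\frac{\theta L}{2}\,\varepsilon^2 .
$$

Thus $\varepsilon$ is the Mach number and $\delta$ measures the relative pressure drop. We keep the function $a$ fixed and regard $\varepsilon\ge0$ and $\delta>0$ as parameters. The case $\varepsilon=0$ is the friction-dominated model of [2].

Our small parameter is

$$
\nu:=\delta+\frac{\varepsilon^2}{\delta}.
$$

For $\varepsilon>0$ we have $\nu=\delta+2/(\theta L)$. So $\nu$ is small if the pipe is long compared with its diameter and the relative pressure drop is small. For $\nu\le 1$ we have

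$$
\varepsilon^2+\delta^2=\nu\delta,\qquad \varepsilon\le\nu,\qquad \varepsilon^2\le\delta\le\nu. \tag{1.3}
$$

We consider only states with $m,j,w>0$ and $\varepsilon^2u^2<a$. Using $j_x=-m_t$, we can then write the momentum equation as

$$
m_x+\varepsilon^2(A\,j_t-B\,m_t)+\delta H=0, \tag{1.4}
$$

where

$$
A=\frac1{a-\varepsilon^2u^2},\qquad B=2uA,\qquad H=\frac{Aj^2}{m}.
$$

These are smooth functions of $(m,j,w)$, and $H_j=2uaA^2>0$.

## 2. The pipeline system (S), the observer system (R) and the delay equation (Del)

Fix numbers $0<w_-\le1\le w_+$. An *input* is a measurable function $f:\mathbb R\to[w_-,w_+]$. For a smooth input, the pipeline system is

$$
\mathbf{(S)}\quad
\begin{cases}
(m,j,w)\text{ solves (1.2) for }x\in[0,1],\\
m(t,0)=1,\qquad w(t,0)=f(t),\qquad (wj)(t,1)=1 .
\end{cases}
$$

The mass of gas in the pipe, called the *linepack*, is

$$
Z(t)=\int_0^1 (wm)(t,x)\,dx .
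$$

The observer is driven by the inlet composition, the measured inflow and the measured outlet pressure:

$$
\mathbf{(R)}\quad
\begin{cases}
(\hat m,\hat j,\hat w)\text{ solves (1.2) for }x\in[0,1],\\
\hat j(t,0)=j(t,0),\qquad \hat w(t,0)=w(t,0),\qquad \hat m(t,1)=m(t,1).
\end{cases}
$$

Consider a solution of **(S)** that is defined for all past times, with $m$ and $j$ between positive constants. We label the gas particles by a function $n(t,x)$ with $n_t=j$ and $n_x=-m$. Put

$$
V(t)=n(t,0),\qquad W(t)=n(t,1),\qquad \tau=V^{-1},\qquad \sigma=W^{-1},\qquad \varphi=f\circ\tau .
$$

The particle with label $n$ enters at time $\tau(n)$ and leaves at time $\sigma(n)$. Since $w$ is constant along particle paths,

$$
w=\varphi(n),\qquad W'=\frac1{\varphi(W)},\qquad V=W+\int_0^1m\,dx,\qquad j=W'+\int_x^1m_t\,dx'. \tag{2.1}
$$

It follows that

$$
\sigma'=f\circ\tau,\qquad Z(t)=\int_{W(t)}^{V(t)}\varphi(n)\,dn=\sigma(V(t))-t. \tag{2.2}
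$$

So the linepack equals the transit time of the particle that is just entering.

If $m$ is replaced by $1$, then $\sigma(n)=\tau(n+1)$, and we arrive at

$$
\mathbf{(Del)}\qquad \tau'(n+1)=f(\tau(n)).
$$

A solution of **(Del)** is a Lipschitz function on $\mathbb R$ that satisfies this equation almost everywhere. For such a solution we put $V=\tau^{-1}$ and

$$
Z(t)=\tau(V(t)+1)-t=\int_{V(t)-1}^{V(t)}f(\tau(n))\,dn\in[w_-,w_+]. \tag{2.3}
$$

The equation describes a rigid column of gas of length $1$. Its velocity $V'$ is the reciprocal of the molar mass at the outlet:

$$
V'(t+Z(t))=1/f(t)\quad\text{for almost every } t. \tag{2.4}
$$

## 3. A well-posedness result

We begin with an estimate for the linear problem

$$
\begin{cases}
y_t+v_x=0,\\
\varepsilon^2(Av_t-By_t)+y_x+\delta bv=F,\\
y(t,0)=0,\qquad v(t,1)=g(t)
\end{cases} \tag{3.1}
$$

on $[t_0,t_1]\times[0,1]$. We use the notation

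$$
\langle \psi\rangle=\int_{t_0}^{t_1}\mathrm e^{t-t_1}\psi(t)\,dt,\qquad e=\tfrac12\big(y^2+\varepsilon^2Av^2\big),
$$

$$
E_1=\int_0^1e(t_1,x)\,dx,\qquad E_0=\mathrm e^{t_0-t_1}\int_0^1e(t_0,x)\,dx,
$$

$$
\mathcal X^2=\max_{x}\big\langle y^2+\varepsilon^2v^2\big\rangle,\qquad \mathcal F^2=\int_0^1\langle F^2\rangle\,dx,\qquad \mathcal G^2=\langle g^2\rangle .
$$

**Lemma 3.1.** *Let $K\ge1$. Assume that $A,B$ have $C^1$-norm at most $K$, that $b$ is continuous, and that $A\ge 1/K$ and $1/K\le b\le K$. There are $\nu_0,C>0$, depending only on $K$, such that for $\nu\le\nu_0$ every $C^1$ solution of (3.1) satisfies*

$$
\mathcal X^2\le C\Big(E_0+\nu^2\mathcal G^2+\frac\nu\delta\,\mathcal F^2\Big), \tag{3.2}
$$

$$
E_1\le C\Big(E_0+\mathcal X^2+\mathcal X\mathcal G+\frac1\delta\,\mathcal F^2\Big). \tag{3.3}
$$

*Proof.* Put $\mathcal Y^2=\int_0^1\langle y^2\rangle dx$ and $\mathcal V^2=\int_0^1\langle v^2\rangle dx$. We repeatedly use (1.3) and

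$$
\langle\psi'\rangle=\psi(t_1)-\mathrm e^{t_0-t_1}\psi(t_0)-\langle\psi\rangle .
$$

First, multiplying the two equations by $y$ and $v$ gives

$$
e_t+\big(yv+\tfrac12\varepsilon^2Bv^2\big)_x+\delta bv^2=Fv+\tfrac12\varepsilon^2(A_t+B_x)v^2 .
$$

We integrate in $x$ and apply $\langle\cdot\rangle$. The terms at $x=0$ and $x=1$ are bounded by $\mathcal X\mathcal G+C\mathcal X^2$. Young's inequality for $Fv$ yields

$$
E_1+\delta\mathcal V^2\le C\big(E_0+\mathcal X^2+\mathcal X\mathcal G+\mathcal F^2/\delta\big), \tag{3.4}
$$

which contains (3.3).

Second, let $Y=\int_x^1y\,dx'$. Then $Y_t=v-g$ and $\int_0^1y_xY\,dx=\int_0^1y^2dx$. Multiplying the second equation by $Y$, we get

$$
\begin{aligned}
\int_0^1y^2dx+\varepsilon^2\frac{d}{dt}\int_0^1(Av-By)Y\,dx
=\int_0^1\Big[&(F-\delta bv)Y+\varepsilon^2(Av-By)(v-g)\\
&+\varepsilon^2(A_tv-B_ty)Y\Big]dx .
\end{aligned}
$$

We have $|Y|\le\|y(t,\cdot)\|_{L^2}$, and hence $\varepsilon^2\big|\int(Av-By)Y\,dx\big|\le C\varepsilon\int e\,dx$. For small $\varepsilon$ the terms with $\mathcal Y$ on the right can be absorbed, so

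$$
\mathcal Y^2\le C\big(\varepsilon(E_0+E_1)+\nu\delta\mathcal V^2+\varepsilon^2\mathcal G^2+\mathcal F^2\big). \tag{3.5}
$$

Third, the equations imply

$$
e_x+\varepsilon^2\big(Avy-\tfrac12By^2\big)_t=y(F-\delta bv)+\varepsilon^2\big(A_tvy-\tfrac12B_ty^2+\tfrac12A_xv^2\big).
$$

Here $\varepsilon^2|Avy-\frac12By^2|\le C\varepsilon e$. Since $\max_x\langle e\rangle\le\int_0^1\big(\langle e\rangle+|\langle e\rangle_x|\big)dx$, we obtain

$$
\mathcal X^2\le C\big(\mathcal Y^2+\varepsilon(E_0+E_1)+\nu\delta\mathcal V^2+\mathcal F^2\big).
$$

We insert (3.5) and then (3.4):

$$
\begin{aligned}
\mathcal X^2&\le C\big(E_0+\nu(E_1+\delta\mathcal V^2)+\nu^2\mathcal G^2+\mathcal F^2\big)\\
&\le C\Big(E_0+\nu\mathcal X^2+\nu\mathcal X\mathcal G+\nu^2\mathcal G^2+\frac\nu\delta\mathcal F^2\Big).
\end{aligned}
$$

For small $\nu$ this gives (3.2). $\square$

For $f=1$ and small $\nu$, the system **(S)** has the steady state given by $j=w=1$ and $m_x=-\delta H(m,1,1)$, $m(0)=1$. It satisfies $|m-1|\le C\delta$. The next theorem requires no smallness of the input.

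**Theorem 3.2.** *Let $K>0$. There are $\nu_0,M>0$, depending only on $K$, $w_\pm$ and $a$, with the following property. Let $\varepsilon>0$ and $\nu\le\nu_0$. Let $f$ be a smooth input with $\|f\|_{C^3(\mathbb R)}\le K$ and $f=1$ on $(-\infty,-2]$. Then **(S)** has a unique classical solution on $\mathbb R\times[0,1]$ that equals the steady state for $t\le-2$. It satisfies*

$$
|m-1|\le M\nu\le\tfrac12,\quad \frac1{2w_+}\le j\le\frac2{w_-},\quad w_-\le w\le w_+,\quad \|(m,j,w)\|_{C^{1,1/2}}\le M. \tag{3.6}
$$

*Proof.* The eigenvalues of (1.2) are $u$ and $\lambda_\pm=u\pm\sqrt a/\varepsilon$, with eigenvectors $(0,0,1)$ and $(1,\lambda_\pm,0)$. For the states under consideration, two characteristics enter at $x=0$ and one at $x=1$. The boundary conditions can be solved for the incoming characteristic variables, and all compatibility conditions hold at $t=-2$.

The standard local theory [10], [4, Chapter 11] therefore gives a smooth solution that is unique among classical solutions. It can be continued as long as its $C^1$-norm stays bounded and its values stay in a compact subset of $\{m,j,w>0,\ \varepsilon^2u^2<a\}$. So it suffices to prove (3.6) on every time interval $(-\infty,T]$ on which the solution exists.

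For functions of $t$ and of $(t,x)$, respectively, define

$$
|\psi|_0^2=\sup_{t_1\le T}\int_{-\infty}^{t_1}\mathrm e^{t-t_1}\psi(t)^2dt,\qquad |\psi|_k=\sum_{i\le k}|\psi^{(i)}|_0,\qquad \|\psi\|_k=\sup_x|\psi(\cdot,x)|_k .
$$

The norm $|\cdot|_0$ is equivalent to the supremum of the $L^2$-norms over intervals of length one. Integrating $(\mathrm e^t\psi^2)'$ shows that $\sup|\psi|\le|\psi|_1$.

We assume that

$$
\|m-1\|_3\le\frac1{2w_+} \tag{3.7}
$$

and show that then $\|m-1\|_3\le C\nu$. Here and below, $C$ depends only on $K$, $w_\pm$ and $a$. The left side of (3.7) is continuous in $T$ and is at most $C\delta$ for $T=-2$. For small $\nu$ it will follow that (3.7) holds for all $T$.

*Step 1: The composition.* By (3.7), the functions $m-1$, $m_t$ and $m_{tt}$ are bounded by $1/(2w_+)$. Hence (2.1) gives the pointwise bounds for $w$ and $j$ in (3.6). In particular, $V$, $W$ and $n(\cdot,x)$ are uniformly bi-Lipschitz.

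We now use the relations

$$
\varphi=f\circ V^{-1},\qquad W'=1/\varphi(W),\qquad V=W+\int_0^1 m\,dx
$$

in turn. They give uniform bounds for $\varphi'$, $W''$, $V''$, $\varphi''$ and $W'''$, in this order. Then (3.7) gives $|V'''|_0\le C$, so $\varphi'''$ is bounded in $L^2$ on intervals of length one. From (2.1) we conclude that

$$
|W'|_3+\|j\|_2+\|w\|_3\le C. \tag{3.8}
$$

Thus $m_t,j_t,w_t$ are bounded. So are $j_x=-m_t$ and $w_x=-m\varphi'(n)$. For small $\nu$ we have $\varepsilon^2u^2\le a/2$, and (1.4) bounds $m_x$. Hence $A$, $B$ and $b=H_j$, evaluated along the solution, satisfy the assumptions of Lemma 3.1.

*Step 2: The highest derivatives.* Let $y=m_{ttt}$ and $v=j_{ttt}$. Differentiating the first equation of (1.2) and equation (1.4) three times, we obtain (3.1) with $g=W''''$ and

$$
F=-\delta(H_{ttt}-H_jv)-\varepsilon^2\big(3A_tv+3A_{tt}j_{tt}+A_{ttt}j_t-3B_ty-3B_{tt}m_{tt}-B_{ttt}m_t\big).
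$$

By the chain rule, (3.7) and (3.8), each $\Phi\in\{A,B,H\}$ satisfies

$$
\|\Phi\|_2+\|\Phi_{ttt}-\Phi_jv\|_0\le C.
$$

Moreover, $\sup|j_{tt}|\le C+\|v\|_0$. Therefore

$$
\|F\|_0\le C(\delta+\varepsilon^2\|v\|_0),\qquad |g|_0\le C.
$$

We apply (3.2) with $t_0=-2$, so that $E_0=0$, and take the supremum over $t_1\le T$. Since $\delta\le\nu$ and $\varepsilon^2/\delta\le\nu$, this gives

$$
\|y\|_0^2+\varepsilon^2\|v\|_0^2\le C\nu^2\big(1+\varepsilon^2\|v\|_0^2\big).
$$

For small $\nu$ it follows that $\|y\|_0+\varepsilon\|v\|_0\le C\nu$.

*Step 3: The lower derivatives.* From $m(t,0)=1$ and (1.4) we get

$$
\|m-1\|_2\le\|m_x\|_2\le C(\delta+\varepsilon^2\|v\|_0)\le C\nu .
$$

Hence $\|m-1\|_3\le C\nu$, as required.

It remains to check the Hölder bound. The functions $m_{tt}$ and $m_{tx}$ are bounded, so $m_t=-j_x$ is Lipschitz. The function $j_t$ is $\frac12$-Hölder in $t$ by (3.8), and it is Lipschitz in $x$ because $j_{tx}=-m_{tt}$. Equation (1.4) then gives the bound for $m_x$. Finally, the first derivatives of $w=\varphi(n)$ are Lipschitz because $\varphi''$ is bounded. $\square$

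By (2.1) and (3.6), the solution in Theorem 3.2 satisfies

$$
\frac{w_-}2\le\tau'\le2w_+,\qquad |\sigma(n)-\tau(n+1)|\le2w_+M\nu\quad\text{for all }n. \tag{3.9}
$$

Together with (2.2), this says that it solves **(Del)** up to an error that is small uniformly in time.

## 4. Return maps for the delay equation

Let $f$ be an input with period $P$. For a solution of **(Del)** we write $z_k=Z(kP)$.

**Definition 4.1.** Let $J\subset(0,P)$ be a compact interval. A continuous function $G:J\to\mathbb R$ is a *return map* for $f$ if the following two conditions hold.

* **(G1)** Consider any input that equals $f$ on $(-P,\infty)$. Every corresponding solution of **(Del)** with $z_{-1}\le P$ and $z_0\in J$ satisfies $z_1=G(z_0)$.
* **(G2)** There are inputs $f_s$, $s\in J$, that depend continuously on $s$ in $L^1_{\rm loc}$, with $f_s=1$ on $(-\infty,-1)$ and $f_s=f$ on $(0,\infty)$, such that every solution of **(Del)** with input $f_s$ satisfies $z_0=s$ and $z_1=G(s)$.

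Pairwise disjoint compact intervals $I_1,\dots,I_N$, with $N\ge2$, form a *horseshoe* for the iterate $G^\ell$ if, for every $\alpha$,

$$
G^i(I_\alpha)\subset\operatorname{int}J\quad(0\le i<\ell),\qquad I_1\cup\dots\cup I_N\subset\operatorname{int}G^\ell(I_\alpha). \tag{4.1}
$$

If an input equals $1$ on $(-\infty,-1)$, then **(Del)** gives $V'=1$ on $(-\infty,0)$. In (G2), the molar mass at time $0$ and position $x$ is therefore $f_s(-x)$.

We first consider on/off injection. Let $r_*\approx3.148$ be the real root of $(r-1)^3=r^2$.

**Lemma 4.2.** *Let $r>r_*$, and let $d,h>0$ satisfy*

$$
0<\gamma:=d+rh-1<\min\{d,h\}. \tag{4.2}
$$

*Let $w_-\le1/r$. Let $f$ have period $P=d+h$, with $f=1$ on $(0,d)$ and $f=1/r$ on $(d,P)$. Then $f$ has a return map, and an iterate of this map has a horseshoe.*

For every ratio $h/d$, condition (4.2) holds on a nonempty open interval of periods.

*Proof.* Put $\beta=1-1/r$, so that $\beta r=r-1$. We introduce the variable $\omega$ by

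$$
z=P-\gamma(1-\beta\omega).
$$

Let $J$ be any compact interval on which $0<\omega<1/\beta$. Then $J\subset(0,P)$.

*Step 1: The return map.* Suppose that $z_{-1}\le P$ and $z_0\in J$. All gas that is in the pipe at time $0$ has entered after time $-P$. It therefore consists of light gas, with $w=1/r$, on an interval $(0,\xi)$ and heavy gas, with $w=1$, on $(\xi,1)$. By (2.3) we have $z_0=1-\beta\xi$, which means that

$$
\xi=rh-\gamma\omega .
$$

Condition (4.2) gives $0<\xi<rh<1$.

By (2.4), the light gas leaves during the time interval $(1-\xi,z_0)$. This interval has length $\xi/r$, and on it the velocity is $r$. At all other times in $(0,P)$ the velocity is $1$. Indeed, the light gas that enters after time $d$ travels at most the distance $rh<1$ before time $P$.

Since $d<z_0<P$, the only light gas in the pipe at time $P$ is the new portion. Its length is

$$
\xi'=V(P)-V(d)=h+(r-1)\min\{\xi/r,\ z_0-d\}.
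$$

Writing $\xi'=rh-\gamma\omega'$ and using $z_0-d=h-\gamma(1-\beta\omega)$, we obtain

$$
\omega'=\Gamma(\omega):=\max\{\beta\omega,\ (r-1)(1-\beta\omega)\}. \tag{4.3}
$$

This proves (G1), where $G$ is $\Gamma$ written in the variable $z$. For (G2), put $\xi=(1-s)/\beta$, and let $f_s=1/r$ on $(-\xi,0)$ and $f_s=1$ on $(-\infty,-\xi)$. The same computation applies.

The map $\Gamma$ has slope $-(r-1)\beta$ for $\omega<1$ and slope $\beta$ for $\omega>1$. Moreover,

$$
\Gamma(1)=\beta,\qquad \Gamma^2(1)=\beta(1+\beta),\qquad \lambda:=(r-1)\beta^2=\frac{(r-1)^3}{r^2}>1 .
$$

*Step 2: A horseshoe for $r\ge4$.* The map $\Gamma$ has the fixed point $\omega_1=\beta/(1-\beta+\beta^2)\in(\beta,1)$. The point $\omega_2=\omega_1/\beta\in(1,1/\beta)$ is mapped to $\omega_1$. The inequality $\Gamma^2(1)>\omega_2$ is equivalent to $\beta+\beta^4>1$, which holds because $\beta\ge3/4$.

For small $\zeta>0$ consider the intervals

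$$
[\omega_1-\zeta,\,1-\zeta]\quad\text{and}\quad[1+\zeta,\,\omega_2+\zeta].
$$

On them $\Gamma^2$ is affine, with slopes $(r-1)^2\beta^2>1$ and $-\lambda<-1$. It maps the two outer endpoints below $\omega_1-\zeta$ and the two inner endpoints above $\omega_2+\zeta$. Both intervals and their images under $\Gamma$ lie in $[\beta,\omega_2+\zeta]\subset(0,1/\beta)$. For a large enough $J$ they form a horseshoe for $G^2$.

*Step 3: A horseshoe for $r_*<r<4$.* Now $1<\beta(1+\beta)<1/\beta$. The interval $[\beta,\beta(1+\beta)]$ is invariant, and its part to the right of $1$ is mapped to the left of $1$. Hence all slopes of $\Gamma^2$ on this interval have modulus at least $\lambda$. The variation of $\Gamma^k$ therefore grows exponentially in $k$.

We use two results of Misiurewicz and Szlenk [12], see also [14, Chapter 4]. A continuous piecewise monotone interval map whose iterates have exponentially growing variation has positive topological entropy. If the entropy is positive, then for every $N$ there are $N$ disjoint compact intervals and an iterate that maps each of them over their union.

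We take $N=4$ and discard the two outer intervals. The remaining two satisfy (4.1) for a large enough $J$. $\square$

The next lemma shows that the contrast in composition can be arbitrarily small.

**Lemma 4.3.** *Let $N\ge2$, $0<\kappa\le1/100$ and $w_\pm=1\pm2\kappa$. There is a smooth input $f$ with period $P=3/2$ and values in $(w_-,w_+)$ that has a return map with a horseshoe of $N$ intervals and $\ell=1$.*

*Proof.* Choose smooth functions $\chi_1,\chi_2$ with values in $[0,1]$ as follows. The function $\chi_1$ is supported in $(-\frac18,\frac18)$ and equals $1$ on $[-\frac1{10},\frac1{10}]$. The function $\chi_2$ is even, nonzero and supported in $(-\frac1{20},\frac1{20})$. For $\Omega>0$ define

$$
g_1(t+\tfrac18)=\kappa\chi_1(t)\cos\Omega t,\qquad g_2(t+\tfrac18)=\kappa\chi_2(t)\sin\Omega t,\qquad \vartheta(t)=t+\int_0^tg_1 .
$$

We define $f$ on one period by

$$
f(\vartheta(t))=\frac1{1+g_1(t)}\quad\text{if }0\le\vartheta(t)\le1,\qquad f(t)=1+g_2(t-1)\quad\text{if }1\le t\le\tfrac32 .
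$$

Then $f$ is smooth, and within this period it equals $1$ outside $(0,0.26)\cup(1,1.25)$. Let $J=[1-\kappa/2,1+\kappa/2]$.

Consider a solution as in (G1). By (2.3), all transit times lie in $[0.98,1.02]$. The gas that leaves during $[-0.1,0.4]$ has therefore entered during $[-1.12,-0.58]$, when the input was $1$. Hence $V'=1$ on $[-0.1,0.4]$.

For $t\in[-0.1,0.3]$ it follows that the particle that enters at time $\vartheta(t)$ leaves at time

$$
z_0+\int_0^{\vartheta(t)}f=z_0+t .
$$

By (2.4) we have $V'(z_0+t)=1+g_1(t)$ for these $t$.

The gas in the pipe at time $P$ has entered during an interval $(t',P)$ with $0.48\le t'\le0.52$. Thus (2.3) gives

$$
z_1=1+\int_{t'}^P(f-1)V'\,dt=1+\int g_2(t)\big(1+g_1(t+1-z_0)\big)\,dt .
$$

In the last integral the factor $\chi_1$ equals $1$ on the support of $g_2$. Since $\chi_2$ is even, we obtain $z_1=G(z_0)$ with

$$
G(z)=1+\kappa^2c_\Omega\sin\big(\Omega(z-1)\big),\qquad c_\Omega=\int\chi_2(t)\sin^2(\Omega t)\,dt .
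$$

For (G2), let $f_s=1+4(s-1)$ on $(-\frac12,-\frac14)$ and $f_s=1$ at all other negative times. Then $z_0=s$, and the same computation applies.

In the variable $\omega=\Omega(z-1)$, the map is $\omega\mapsto\kappa^2c_\Omega\Omega\sin\omega$, defined for $|\omega|\le\kappa\Omega/2$. As $\Omega\to\infty$, we have $c_\Omega\to\frac12\int\chi_2>0$. For large $\Omega$ the intervals $|\omega-2\pi\alpha|\le\pi/2$, $\alpha=1,\dots,N$, therefore form a horseshoe. $\square$

## 5. Chaos in the pipeline system

To pass from **(Del)** to **(S)**, we show that approximate solutions of **(Del)** follow the return map approximately.

**Lemma 5.1.** *Let $G$ be a return map for $f$, with inputs $f_s$ as in (G2). For every $\zeta>0$ there is $\eta>0$ with the following property. Let $s\in J$, and let $g$ be an input with*

$$
\|g-f_s\|_{L^1(kP,(k+1)P)}\le\eta\quad\text{for all }k\in\mathbb Z. \tag{5.1}
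$$

*Let $\tau,\sigma$ be Lipschitz functions on $\mathbb R$ with*

$$
w_-/2\le\tau'\le2w_+,\qquad \sigma'=g\circ\tau,\qquad |\sigma-\tau(\cdot+1)|\le\eta .
$$

*Then the numbers $z_k=\sigma(\tau^{-1}(kP))-kP$ satisfy*

$$
|z_0-s|\le\zeta,\qquad |z_1-G(s)|\le\zeta, \tag{5.2}
$$

$$
|z_{k+1}-G(z_k)|\le\zeta\quad\text{whenever }k\ge1\text{ and }z_{k-1},z_k\in J. \tag{5.3}
$$

*Proof.* Otherwise there are counterexamples $(s_i,g_i,\tau_i,\sigma_i)$ with $\eta_i\to0$. Let $k_i\ge 1$ be an index at which (5.3) fails, or let $k_i=0$ if (5.2) fails. We move the origin of time to $k_iP$ and shift the labels so that $\tau_i(0)=0$.

After passing to a subsequence, $s_i\to s$, and $k_i$ either equals a constant $k$ or tends to infinity. The shifted inputs converge in $L^1_{\rm loc}$ to an input $g$. In the first case $g=f_s(\cdot+kP)$, and in the second case $g=f$. By the Arzelà–Ascoli theorem we may also assume that $\tau_i\to\tau$ and $\tau_i^{-1}\to\tau^{-1}$ locally uniformly. Then $\sigma_i\to\tau(\cdot+1)$ locally uniformly.

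Since $\tau_i'\ge w_-/2$, composition with $\tau_i$ is bounded on $L^1_{\rm loc}$, uniformly in $i$. Approximating $g$ by continuous functions, we see that $g_i\circ\tau_i\to g\circ\tau$ in $L^1_{\rm loc}$. Hence $\tau$ solves **(Del)** with input $g$, and the numbers $z_{-1},z_0,z_1$ of the shifted counterexamples converge to those of $\tau$.

If $k_i=0$, the limit contradicts (G2). Otherwise $g=f$ on $(-P,\infty)$ and $z_{-1},z_0\in J\subset(0,P)$, so the limit contradicts (G1). $\square$

We can now state the main result.

**Theorem 5.2.** *Let $f$ be a $P$-periodic input with a return map $G$, and let $I_1,\dots,I_N$ be a horseshoe for $G^\ell$. In particular, $f$ may be*

* *any of the on/off inputs of Lemma 4.2, where we can take $N=\ell=2$ if $r\ge4$, or*
* *the input of Lemma 4.3, with arbitrarily small amplitude, arbitrarily large $N$, $P=3/2$ and $\ell=1$.*

*Then there is $\eta>0$ with the following property. For every smooth $P$-periodic input $\tilde f$ with $\|\tilde f-f\|_{L^1(0,P)}\le\eta$ there are $\nu_0,M>0$ such that the following statements hold for all $\varepsilon\ge0$ and $\delta>0$ with $\nu\le\nu_0$.*

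**(i)** *For every sequence $(\alpha_k)\in\{1,\dots,N\}^{\mathbb Z}$, the system **(S)** with input $\tilde f$ has a classical solution on $\mathbb R\times[0,1]$ that satisfies (3.6) and*

$$
Z(k\ell P)\in I_{\alpha_k}\quad\text{for all }k\in\mathbb Z .
$$

**(ii)** *The set $\Lambda$ of all solutions as in (i) is compact in $C^1_{\rm loc}$. The time shift by $\ell P$ is a homeomorphism of $\Lambda$ that has the full shift on $N$ symbols as a factor. Its topological entropy is at least $\log N$.*

**(iii)** *Let $d_0>0$ be the smallest distance between two of the intervals $I_\alpha$. There are pairs of solutions in $\Lambda$ whose states at $t=0$ are arbitrarily close in $C^1([0,1])$ and whose linepacks at the times $k\ell P$ differ by at least $d_0$ for a set of $k\in\mathbb N$ of density $1/2$.*

**Remark 5.3.** The number $d_0$ does not depend on $\varepsilon$ or $\delta$. By (iii), a copy of **(S)** is in general not an observer for **(S)**, even with exact boundary data and an arbitrarily accurate initial state.

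The reference value $w_*$ can be any number between $M_h$ and $M_g$. So Lemma 4.3 yields chaos at arbitrarily low hydrogen concentrations. A low concentration alone is therefore not enough to neglect the influence of the hydrogen on the flow over long times. In that case $\tilde f$ may be $f$ itself or a trigonometric polynomial.

*Proof of Theorem 5.2.*

*Step 1: The choice of $\eta$.* By (4.1) there is $\mu>0$ such that each interval $G^\ell(I_\alpha)$ contains the closed $\mu$-neighbourhood of $I:=I_1\cup\dots\cup I_N$. Since $G$ is uniformly continuous, we can choose $\zeta>0$ with two properties.

* The closed $\zeta$-neighbourhood of $I$ lies in $J$.
* Suppose that $y_0\in I$ and that, for $0\le i<\ell$, the inequality $|y_{i+1}-G(y_i)|\le\zeta$ holds whenever $y_0,\dots,y_i\in J$. Then

$$
y_0,\dots,y_{\ell-1}\in J,\qquad |y_\ell-G^\ell(y_0)|\le\mu. \tag{5.4}
$$

Let $\eta$ be given by Lemma 5.1 for this $\zeta$, and fix $\tilde f$.

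*Step 2: A family of solutions.* For $s\in J$ put

$$
\tilde f_s=\chi\tilde f+(1-\chi)(f_s*\varrho).
$$

Here $\varrho$ is a mollifier supported in $(-\eta',\eta')$, and $\chi:\mathbb R\to[0,1]$ is smooth with $\chi=0$ for $t\le-\eta'$ and $\chi=1$ for $t\ge0$.

The family $(f_s)$ is compact in $L^1_{\rm loc}$ and equals $1$ on $(-\infty,-1)$. Hence, for small $\eta'$, condition (5.1) holds with $g=\tilde f_s$ for all $s$. The inputs $\tilde f_s$ are smooth, uniformly bounded in $C^3$ and continuous in $s$. They equal $1$ for $t\le-2$ and $\tilde f$ for $t\ge0$.

Let $\varepsilon>0$. For small $\nu$, Theorem 3.2 provides a global solution for each input $\tilde f_s$. Let $z_k(s)$ be its linepack at time $kP$. By (3.6), the Arzelà–Ascoli theorem and uniqueness, $z_k$ is continuous in $s$.

We decrease $\nu_0$ so that $2w_+M\nu_0\le\eta$. By (2.2) and (3.9), Lemma 5.1 then applies to each of these solutions.

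*Step 3: Forward itineraries.* Put $y_0(s)=s$ and $y_i(s)=z_i(s)$ for $i\ge1$. Given $\alpha_0,\alpha_1,\dots$, we construct compact intervals $S_0\supset S_1\supset\dots$ such that

$$
y_{k\ell}(S_k)=I_{\alpha_k},\qquad y_i(S_k)\subset J\quad(0\le i\le k\ell).
$$

Take $S_0=I_{\alpha_0}$. By (5.2) we also have $z_0(S_0)\subset J$.

Suppose that $S_k$ has been found. For $s\in S_k$, inequalities (5.2) and (5.3) allow us to apply (5.4) to $y_{k\ell}(s),\dots,y_{(k+1)\ell}(s)$. Thus the intermediate values lie in $J$, and

$$
|y_{(k+1)\ell}-G^\ell\circ y_{k\ell}|\le\mu\quad\text{on }S_k .
$$

By the choice of $\mu$ and the intermediate value theorem, $y_{(k+1)\ell}(S_k)$ contains $I_{\alpha_{k+1}}$. Since $y_{(k+1)\ell}$ is continuous, some compact subinterval $S_{k+1}$ is mapped exactly onto $I_{\alpha_{k+1}}$.

For $s\in\bigcap_kS_k$ we obtain $z_{k\ell}(s)\in I_{\alpha_k}$ for all $k\ge1$.

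*Step 4: Proof of (i).* Let $(\alpha_k)_{k\in\mathbb Z}$ be given. For $k_0\in\mathbb N$, apply Step 3 to $(\alpha_{k-k_0})_{k\ge0}$ and move the origin of time to $k_0\ell P$. The resulting solution satisfies (3.6), has the input $\tilde f$ for $t\ge-k_0\ell P$, and satisfies $Z(k\ell P)\in I_{\alpha_k}$ for $k>-k_0$. As $k_0\to\infty$, a subsequence converges in $C^1_{\rm loc}$ to a solution as in (i).

This settles the case $\varepsilon>0$. For $\varepsilon=0$, fix $\delta\le\nu_0/2$ and let $\varepsilon\to0$ in the solutions just constructed. The bounds (3.6) are uniform, so a subsequence converges in $C^1_{\rm loc}$ to the required solution. Finally, we replace $\nu_0$ by $\nu_0/2$.

*Step 5: Proof of (ii) and (iii).* The set $\Lambda$ is closed and invariant, and it is compact by (3.6). Since the intervals are disjoint and compact, the map that assigns to a solution its sequence $(\alpha_k)$ is continuous. It commutes with the shifts and is onto by (i). This proves (ii).

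For each $i\in\mathbb N$, choose a solution in $\Lambda$ such that $\alpha_k-1$ is the $i$-th binary digit of $k$ for all $k\ge0$. Any two of these sequences differ on a set of density $1/2$. By (3.6), the states of these solutions at $t=0$ have a subsequence that converges in $C^1([0,1])$. This proves (iii). $\square$

## 6. Exponential synchronization of the observer

In **(R)** the inflow is prescribed. The observer therefore assigns the correct composition to every particle label, and the feedback described in the introduction is cut. As in [8], we assume a priori bounds for both solutions. The bound $M$ below may be large.

**Theorem 6.1.** *For every $M\ge1$ there are $\nu_0,C>0$ with the following property. Let $\varepsilon\ge0$, $\nu\le\nu_0$ and $T>0$. Let $(m,j,w)$ be a classical solution of (1.2) on $[0,T]\times[0,1]$, and let $(\hat m,\hat j,\hat w)$ be a classical solution of **(R)** on the same set. Assume that all six components are at least $1/M$ and have $C^1$-norm at most $M$. Then*

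$$
|\hat m-m|+|\hat j-j|+|\hat w-w|\le C\,\mathrm e^{-t/4}\quad\text{on }[0,T]\times[0,1].
$$

**Remark 6.2.** The chaotic solutions of Theorem 5.2 satisfy the assumptions on $(m,j,w)$, with $M$ independent of $\varepsilon$ and $\delta$. The boundary conditions of **(S)** are not used. So the theorem also applies to each pipe of a network in which the corresponding nodal values are measured.

*Proof of Theorem 6.1.* Put $y=\hat m-m$ and $v=\hat j-j$. Since $v(t,0)=0$, we can normalize the labels so that $\hat n(t,0)=n(t,0)$. Then

$$
\hat n-n=-\int_0^xy\,dx' .
$$

Both velocities are at least $M^{-2}$. For $t\ge t_0:=M^2$, all gas in both systems has therefore entered after time $0$. Hence $w=\varphi(n)$ and $\hat w=\varphi(\hat n)$ with the same function $\varphi$, and $|\varphi'|\le M^2$. Consequently,

$$
|\hat w-w|\le M^2|\hat n-n|\le M^2\|y(t,\cdot)\|_{L^2}\quad\text{for }t\ge t_0. \tag{6.1}
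$$

Subtracting the two equations (1.4) gives

$$
\varepsilon^2(\hat Av_t-\hat By_t)+y_x+\delta bv=F,\qquad b=\int_0^1H_j(\hat m,j+sv,\hat w)\,ds,
$$

where

$$
F=-\delta\big(H(\hat m,j,\hat w)-H(m,j,w)\big)-\varepsilon^2\big((\hat A-A)j_t-(\hat B-B)m_t\big).
$$

For small $\nu$ the coefficients satisfy the assumptions of Lemma 3.1, and

$$
|F|\le C\delta\big(|y|+|\hat w-w|\big)+C\varepsilon^2|v| .
$$

By (6.1) and (1.3), we have $\mathcal F^2\le C\nu\delta\mathcal X^2$ on every interval $[t_0,t_1]$ with $t_1\le T$.

The boundary conditions are $v(t,0)=0$ and $y(t,1)=0$. The substitution $x\mapsto1-x$, $v\mapsto-v$ leads to (3.1) with $g=0$, where $\hat B$ and $F$ change sign. Now (3.2) gives $\mathcal X^2\le C(E_0+\nu^2\mathcal X^2)$, so $\mathcal X^2\le CE_0$ for small $\nu$. Then (3.3) yields

$$
E_1\le CE_0\le C\mathrm e^{-t_1}.
$$

By (6.1), both $|\hat w-w|$ and $|\hat n-n|$ are at most $C\mathrm e^{-t/2}$ for $t\ge t_0$. The function $\psi=\hat n-n$ has the gradient $(v,-y)$ and bounded second derivatives. On the squares $[t-1,t]\times[0,1]$ we use the interpolation inequality

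$$
\|\nabla\psi\|_\infty\le C\|\psi\|_\infty^{1/2}\|\psi\|_{C^2}^{1/2}.
$$

This proves the assertion for $t\ge t_0+1$. For smaller $t$ it follows from the assumed bounds. $\square$

## 7. Conclusion

Periodic hydrogen injection can make the flow in a single pipe chaotic, although the inlet pressure and the mass outflow are constant. We have proved this for the Euler equations with friction and for the friction-dominated model, both for smoothed on/off injection and for variations of arbitrarily small amplitude. Simulation from the boundary data is then not a reliable way to estimate the state. Under a priori bounds, two nodal measurements restore exponential synchronization.

Several questions remain open. The threshold $\nu_0$ depends on the input and is not explicit, so we make no claim for a specific pipeline. We have not shown that the chaotic set attracts nearby solutions. It would also be of interest to treat purely sinusoidal inputs and large pressure drops, and to derive the a priori bounds for the observer from its initial state.
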